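\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Stmod}{Stmod}
\newcommand{\class}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ch}{\textnormal{Ch}(R)}
\newcommand{\rmod}{R\text{-Mod}}
\newcommand{\ideal}[1]{\mathfrak{#1}}
\newcommand{\homcomplex}{\mathit{Hom}}
\newcommand{\Inj}{\mathrm{Inj}}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\T}{\class{T}}
\newcommand{\W}{\class{W}}
\newcommand{\Sti}{\Stmod^{\mathrm{inj}}_{\AC}}
\newcommand{\Stp}{\Stmod^{\mathrm{proj}}_{\AC}}

\begin{document}

\title[The universal stable module category]{The universal stable module category and Ding injective modules}
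\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Over any ring, the stable category of Gorenstein injective modules
receives the initial exact functor that kills projective and injective
modules and has kernel closed under direct limits. We prove this, and
we answer both questions of Bravo, Gillespie and Hovey about the
modules killed by their two stable module categories. Over a coherent
ring, their injective category is the universal one exactly when every
Gorenstein injective module is Ding injective. We show that the latter
holds for every ring of cardinality less than $\aleph_{\omega}$, and
fails for a commutative coherent ring of cardinality
$\aleph_{\omega}$. The example comes from an extension of Boolean
rings $B\subseteq B'$ with $\Ext^{*}_{B}(B',B)=0$.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the universal way to make both projective and injective
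modules vanish. For the group algebra of a finite group over a field,
the answer is the stable module category. For an arbitrary ring $R$,
Bravo, Gillespie and Hovey~\cite{bgh} asked for a triangulated category
with an exact functor from $R$-modules that kills projectives and
injectives and is universal in some sense. They built two candidates.
The first, $\Sti(R)$, is the stable category of Gorenstein AC-injective
modules, and kills the projective and the absolutely clean modules. The
second, $\Stp(R)$, is the stable category of Gorenstein AC-projective
modules, and kills the injective and the level modules.

Two things stand between these constructions and the desired universal
property. First, the modules killed by each category are defined only
by an orthogonality condition. It is asked in~\cite[Sections~5
and~8]{bgh} whether they are generated, as a thick subcategory, by the
modules just listed, using direct limits in the injective case and
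products in the projective case. Second, absolutely clean modules are
more general than injective modules, so $\Sti(R)$ may kill too much.

We answer both questions of~\cite{bgh} affirmatively, for every ring,
in Theorems~\ref{thm-inj} and~\ref{thm-proj}. The injective argument
also applies to the stable category of ordinary Gorenstein injective
modules, whose model structure is due to \v{S}aroch and
\v{S}\v{t}ov\'{\i}\v{c}ek~\cite{saroch-stovicek}. It shows that this
category, which we denote by $\Stmod(R)$, is the universal one: it
receives the initial exact functor that kills projectives and
injectives and has kernel closed under direct limits.

The second matter therefore becomes the comparison of $\Stmod(R)$ with
$\Sti(R)$. Without coherence they can differ for a fairly simple
reason, as we show in Proposition~\ref{prop-noncoherent}. Over a left
coherent ring, the Gorenstein AC-injective modules are the \textbf{Ding
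injective} modules of~\cite{mao-ding,gillespie-ding}, so we arrive at a
basic question of Gorenstein homological algebra: is every Gorenstein
injective module Ding injective? This is clear for left Noetherian
rings, and Gillespie proved it for Ding-Chen
rings~\cite{gillespie-on-ding}. As far as we know, no ring separating
the two notions was known, coherent or not.

Our main result is that the answer is no, and that the least
cardinality of a counterexample is exactly $\aleph_{\omega}$. The two
notions agree over every smaller ring (Theorem~\ref{thm-small}). But
there is a commutative coherent ring of cardinality $\aleph_{\omega}$
over which every Ding injective module is injective, while some
Gorenstein injective module is not (Theorem~\ref{thm-counter}). For
this ring both categories of~\cite{bgh} are zero, and the universal
stable module category is nonzero. Over another ring we find a module
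that is both Gorenstein injective and absolutely pure without being
injective (Theorem~\ref{thm-counter-pure}). All results are proved in
ZFC.

The examples rest on a statement in commutative algebra, which may be
useful elsewhere. We construct a faithfully flat extension of Boolean
rings $B\subseteq B'$ such that $\Ext^{n}_{B}(B',B)=0$ for all
$n\geq0$. Zelich~\cite{zelich} and Aoki~\cite{aoki} found faithfully
flat extensions that are not descendable, meaning that $B$ cannot be
built from complexes of $B'$-modules in finitely many steps. For our
extension, $B$ cannot be built from them even with arbitrary direct
sums, and this stronger property is what the application needs.

On the projective side, the difficulty is that the small object
argument has no dual for modules. We replace it with a study of the
maps that lift through every trivial fibration of a certain kind. The
outcome is that each trivial module can be converted to a level module
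by a single countable inverse limit.

Some things are not settled here. We do not know whether a group
algebra can have a Gorenstein injective module that is not Ding
injective. Also, our universal property for $\Stmod(R)$ assumes that
the kernel is closed under direct limits. We show that preservation of
coproducts is enough for left coherent rings of cardinality less than
$\aleph_{\omega}$, and make no such claim for other rings.

The closest earlier results on generation are those of Beligiannis and
Krause~\cite{beligiannis-krause}, who determined the finitely generated
trivial modules over an Artin algebra, and of Positselski and
\v{S}\v{t}ov\'{\i}\v{c}ek~\cite{ps-dg}, who showed that the complexes
left orthogonal to all complexes of injectives are generated by
contractible complexes under extensions and direct limits.
Zhang~\cite{zhang} recently found Gorenstein projective modules that
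are not Gorenstein flat. Such examples do not transfer to our problem
by character duality, since the character module of a Gorenstein flat
module is always Ding injective~\cite{mao-ding}. The idea that each
successive aleph can contribute one cohomological degree goes back to
Osofsky~\cite{osofsky}, and also underlies the examples of Zelich and
Aoki.

Rings have a unit, modules are left modules unless we say otherwise,
and $\rmod$ is the category of $R$-modules.

\section{Thickness, purity, and injectivity}\label{sec-modules}

In this section we fix the classes of modules to be compared, and show
that two of them agree over rings that are not too large.

A nonempty class of modules is \textbf{thick} if it is closed under
summands and contains the third term of a short exact sequence whenever
it contains the other two. A module $N$ is \textbf{absolutely pure} if
$\Ext^{1}(M,N)=0$ for all finitely presented $M$. It is
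\textbf{absolutely clean} if this holds for all $M$ of type
$FP_{\infty}$, that is, for all $M$ with a resolution by finitely
generated projectives. It is \textbf{level} if $\Tor_{1}(M,N)=0$ for
all right modules $M$ of type $FP_{\infty}$. We write
\[
\Inj\subseteq\AP\subseteq\AC
\]
for the classes of injective, absolutely pure, and absolutely clean
modules. The last two agree when $R$ is left coherent.

Complexes are indexed homologically, with cycles $Z_{n}X$ and
boundaries $B_{n}X$. The complex $S^{n}M$ is $M$ placed in degree $n$,
and $\homcomplex(X,Y)$ is the complex with
$\prod_{i}\Hom(X_{i},Y_{i+n})$ in degree $n$.

\begin{definition}
Let $\class{A}$ be $\Inj$, $\AP$, or $\AC$. A complex of injectives $X$
is \textbf{$\class{A}$-acyclic} if $\Hom(A,X)$ is exact for all
$A\in\class{A}$. The cycle modules of exact $\class{A}$-acyclic
complexes of injectives are called \textbf{Gorenstein injective},
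\textbf{Ding injective}, and \textbf{Gorenstein AC-injective} in the
three cases. We let $\W_{\class{A}}$ be the class of all $M$ such that
$\Ext^{1}(M,G)=0$ for all of these cycle modules $G$.
\end{definition}

For an exact complex of injectives $X$ we have
\begin{equation}\label{eq-ext}
\Ext^{1}(M,Z_{n+1}X)\cong H_{n}\Hom(M,X).
\end{equation}
So $M\in\W_{\class{A}}$ if and only if $\Hom(M,X)$ is exact for every
exact $\class{A}$-acyclic complex of injectives $X$. Note also that if
$X$ is such a complex and $Z_{0}X\in\W_{\class{A}}$, then
$X_{1}\to Z_{0}X$ splits, so $Z_{0}X$ is injective.

The next lemma is known; see~\cite{gillespie-on-ding}.

\begin{lemma}\label{lem-limits}
If $X$ is a complex of injectives, the modules $M$ for which
$\Hom(M,X)$ is exact form a thick class closed under direct limits.
Hence $\W_{\class{A}}$ is thick, is closed under direct limits, and
contains $\class{A}$ and the projective modules.
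\end{lemma}

\begin{proof}
Call the class $\class{N}$. It is thick because $\Hom(-,X)$ is an exact
functor. Since $\Ext^{1}_{\ch}(S^{n}M,X)\cong H_{n-1}\Hom(M,X)$,
Eklof's lemma~\cite[Proposition~1.3]{ps} shows that $\class{N}$ is
closed under transfinite extensions, and in particular under direct
sums.

By~\cite[Corollary~1.7]{adamek-rosicky} it suffices to treat direct
systems $(M_{\alpha})_{\alpha<\lambda}$ in $\class{N}$ indexed by an
ordinal, and we use induction on $\lambda$. For $\beta\leq\lambda$ put
$L_{\beta}=\varinjlim_{\alpha<\beta}M_{\alpha}$, and let $K_{\beta}$ be
the kernel of $\bigoplus_{\alpha<\beta}M_{\alpha}\to L_{\beta}$. The
$K_{\beta}$ form a continuous chain beginning with $0$. Projection
identifies $K_{\beta+1}$ with $\bigoplus_{\alpha<\beta}M_{\alpha}$, so
$K_{\beta+1}/K_{\beta}\cong L_{\beta}$. Thus $K_{\lambda}\in\class{N}$,
and so $L_{\lambda}\in\class{N}$.
\end{proof}

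We need two standard facts about purity. If $|R|\leq\aleph_{n}$, then
every module has pure injective dimension at most $n+1$, and every flat
module has projective dimension at most $n+1$;
see~\cite{gruson-jensen} or~\cite[Chapter~7]{jensen-lenzing}. For any
$R$ there is an ultrafilter such that the ultrapower $M^{*}$ is pure
injective for every $R$-module $M$; see~\cite[Section~4.2]{prest}. The
functor $M\mapsto M^{*}$ preserves pure exact sequences, and the
natural map $M\to M^{*}$ is a pure monomorphism.

\begin{theorem}\label{thm-small}
If $|R|<\aleph_{\omega}$, then every Gorenstein injective $R$-module is
Ding injective.
\end{theorem}

\begin{proof}
It is enough to show that $\AP\subseteq\W_{\Inj}$. Let $\class{D}$ be
the class of modules that embed purely in an ultraproduct of injective
modules. Then $\class{D}$ contains $\AP$. It is closed under pure
submodules, and also under $M\mapsto M^{*}$, since an iterated
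ultraproduct is an ultraproduct. If $M\to M''$ is a pure epimorphism,
then $M^{*}\to(M'')^{*}$ is a pure epimorphism with pure injective
kernel, so it splits. Hence $\class{D}$ is closed under pure quotients.

Suppose $|R|\leq\aleph_{n}$ and $M\in\class{D}$. We embed $M$ in
$M^{*}$, do the same with the cokernel, and continue. The $(n+1)$st
cokernel is pure injective, so $M$ has a finite coresolution by pure
injective modules in $\class{D}$. Each of them is a summand of an
ultraproduct of injectives. Such an ultraproduct is a direct limit of
products of injectives, so $M\in\W_{\Inj}$ by Lemma~\ref{lem-limits}.
\end{proof}

\section{Chain complexes}\label{sec-complexes}

To show that a module belongs to a given thick class, we will place it
in an exact complex and then improve the complex. Here we collect the
two constructions used for this. Throughout the section, $\T$ is a
thick class containing all projective and all injective modules.

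\begin{definition}
A \textbf{$\T$-complex} is an exact complex whose entries lie in $\T$.
It is \textbf{$\T$-trivial} if one of its cycle modules, and hence each
of them, lies in $\T$.
\end{definition}

Every module is a cycle module of a $\T$-complex, obtained by splicing
a projective resolution with an injective coresolution. The functors
$Z_{n}$ preserve short exact sequences of exact complexes, so both
kinds of complexes are closed under extensions. A contractible complex
with entries in $\T$ is $\T$-trivial.

We say a chain map is \textbf{projectively null} if each of its
components factors through a projective module, and we define
\textbf{injectively null} dually.

\begin{lemma}\label{lem-null}
For every complex $X$ there is a projectively null epimorphism
$p\colon X'\to X$ with contractible kernel, with the following
properties.
\begin{enumerate}
\item If $X$ is a $\T$-complex, then $\ker p$ is $\T$-trivial.
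\item If each $X_{n}$ has projective dimension at most $1$, then $X'$
is a complex of projectives.
\item Every projectively null map $Y\to X$ lifts through $p$.
\end{enumerate}
Dually, every $\T$-complex admits an injectively null monomorphism with
$\T$-trivial cokernel.
\end{lemma}

\begin{proof}
Choose an epimorphism $q\colon Q\to X$ from a complex of projectives,
with kernel $K$. Put
\[
X'_{n}=Q_{n}\oplus K_{n-1},\qquad d(a,b)=(da+b,-db),\qquad p(a,b)=q(a).
\]
The kernel of $p$ is the cone of the identity of $K$. The modules
$K_{n}$ lie in $\T$ in case~(1), and are projective in case~(2).
For~(3), lift the components of the given map to maps
$s\colon Y_{n}\to Q_{n}$. Then $y\mapsto(sy,\,sdy-dsy)$ is a chain map
$Y\to X'$, and it is the required lift. For the last statement, reverse
the arrows.
\end{proof}

\begin{lemma}\label{lem-spheres}
Let $X$ be a $\T$-complex and $N\in\T$. Then every chain map
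$S^{n}N\to X$, and every chain map $X\to S^{n}N$, factors through a
$\T$-trivial complex.
\end{lemma}

\begin{proof}
An augmented projective resolution $\cdots\to P_{0}\to N\to0$, with $N$
in degree $n$, is $\T$-trivial and has $S^{n}N$ as a subcomplex. Since
$X$ is exact, any map $S^{n}N\to X$ extends to it. Dually, any map
$X\to S^{n}N$ lifts to an augmented injective coresolution of $N$.
\end{proof}

\section{The injective stable module categories}\label{sec-inj}

We can now identify the trivial modules in the injective case. The case
$\class{A}=\AC$ of the following theorem answers the question posed
after~\cite[Proposition~5.9]{bgh}.

\begin{theorem}\label{thm-inj}
Let $R$ be any ring, and let $\class{A}$ be $\Inj$, $\AP$, or $\AC$.
Then $\W_{\class{A}}$ is the smallest thick class that is closed under
direct limits and contains $\class{A}$ and the projective modules.
\end{theorem}

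\begin{proof}
Let $\T$ be the smallest such class. We have
$\T\subseteq\W_{\class{A}}$ by Lemma~\ref{lem-limits}.

Put $\kappa=|R|+\aleph_{0}$. There is a cardinal $\theta\geq\kappa$
such that every module in $\class{A}$ is a directed union of submodules
that lie in $\class{A}$ and have cardinality at most $\theta$. For
$\AP$ and $\AC$, which are closed under pure submodules, we can take
$\theta=\kappa$. For $\Inj$ we can take $\theta=2^{\kappa}$. Indeed, a
submodule of cardinality at most $2^{\kappa}$ of an injective module
receives at most $2^{\kappa}$ maps from left ideals. Enlarging it so
that all these maps extend to $R$, and repeating $\kappa^{+}$ times,
gives an injective submodule of cardinality at most $2^{\kappa}$. Let
$\class{A}_{0}$ be a set of representatives for the modules in
$\class{A}$ of cardinality at most $\theta$, and put
$\lambda=\theta^{+}$.

Given $M\in\W_{\class{A}}$, choose a $\T$-complex $X^{0}$ with
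$Z_{0}X^{0}=M$. We construct a continuous chain of $\T$-complexes
$X^{\alpha}$, for $\alpha\leq\lambda$, such that each
$X^{\alpha}/X^{0}$ is $\T$-trivial. At limit ordinals we take the
union, which is allowed because $\T$ is closed under direct limits.
Given $X^{\alpha}$, use Lemma~\ref{lem-spheres} to factor each map
$S^{n}A\to X^{\alpha}$, for $A\in\class{A}_{0}$ and $n\in\Z$, through a
$\T$-trivial complex. Let $E$ be the direct sum of these complexes.
Embed $X^{\alpha}$ in the cone of $E\to X^{\alpha}$, and embed this
cone in $X^{\alpha+1}$ by the last part of Lemma~\ref{lem-null}. The
inclusion $X^{\alpha}\to X^{\alpha+1}$ has $\T$-trivial cokernel, is
injectively null, and makes each of the maps $S^{n}A\to X^{\alpha}$
null homotopic.

Let $X=X^{\lambda}$. A map to $X_{n}$ from a left ideal, or from a
module in $\class{A}_{0}$, has its image in some $X^{\alpha}_{n}$ with
$\alpha<\lambda$. So $X_{n}$ is injective by Baer's criterion, and
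$\Hom(A,X)$ is exact for $A\in\class{A}_{0}$. By
Lemma~\ref{lem-limits}, the exact complex $X$ is $\class{A}$-acyclic.
In the short exact sequence
\[
0\to M\to Z_{0}X\to Z_{0}(X/X^{0})\to0
\]
the last term lies in $\T$. Thus $Z_{0}X\in\W_{\class{A}}$, so $Z_{0}X$
is injective. Therefore $M\in\T$.
\end{proof}

For small rings the same proof gives a little more.

\begin{proposition}\label{prop-sums}
If $|R|<\aleph_{\omega}$, then $\W_{\AC}$ is the smallest thick class
that is closed under direct sums and contains the projective and the
absolutely clean modules.
\end{proposition}

\begin{proof}
Here $\lambda<\aleph_{\omega}$, and the proof above uses only direct
sums and direct limits indexed by ordinals $\delta\leq\lambda$. The
constant functor $\Z$ on $\delta^{\mathrm{op}}$ is flat, being a direct
limit of representable functors, and it has finite projective dimension
because $|\delta|<\aleph_{\omega}$~\cite{mitchell}. Tensor a finite
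projective resolution of it with a direct system indexed by $\delta$.
The result is a finite resolution of the direct limit by summands of
direct sums of terms of the system. So any thick class closed under
direct sums is closed under the required direct limits.
\end{proof}

There is an abelian model structure on $\rmod$ with all modules
cofibrant and with trivial objects $\W_{\AC}$~\cite[Theorem~5.5]{bgh},
and there is one with trivial objects
$\W_{\Inj}$~\cite[Section~5]{saroch-stovicek}. Their homotopy
categories are $\Sti(R)$ and $\Stmod(R)$.

An \textbf{exact functor} is an additive functor from $\rmod$ to a
triangulated category that takes short exact sequences to exact
triangles. Its \textbf{kernel}, the class of modules it sends to $0$,
is thick. For either model structure, the functor $\gamma$ to the
homotopy category is exact, preserves coproducts, and has the trivial
modules as its kernel. An exact functor that kills the trivial modules
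inverts the weak equivalences, so it factors uniquely through
$\gamma$~\cite[Proposition~5.9]{bgh}. We call an exact functor
\textbf{initial} among those with some property if it has the property
and all the others factor uniquely through it. Theorem~\ref{thm-inj}
now gives the following.

\begin{corollary}\label{cor-universal}
For any ring $R$, the functor $\rmod\to\Stmod(R)$ is initial among
exact functors that kill projective and injective modules and have
kernel closed under direct limits. The functor $\rmod\to\Sti(R)$ is
initial among those that also kill absolutely clean modules.
\end{corollary}

\begin{corollary}\label{cor-coherent}
If $R$ is left coherent and $|R|<\aleph_{\omega}$, then
$\Stmod(R)=\Sti(R)$, and the functor to this category is initial among
exact functors that preserve coproducts and kill projective and
injective modules.
\end{corollary}

\begin{proof}
Here $\AP=\AC$, and this class is closed under cokernels of
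monomorphisms~\cite[Proposition~2.7]{bgh}. So an injective coresolution
of an absolutely clean module is pure exact. Its high cosyzygies are
pure injective and absolutely pure, hence injective. Thus every thick
class containing $\Inj$ contains $\AC$, and we apply
Proposition~\ref{prop-sums}.
\end{proof}

Neither hypothesis can be dropped. We deal with coherence now, and with
cardinality in the next section. Let $V$ be a countable valuation
domain with value group $\mathbb{Q}$, valuation $v$, and maximal ideal
$\ideal{m}$. Choose $t\in V$ with $v(t)=1$.

\begin{proposition}\label{prop-noncoherent}
Over $R=V/t^{2}\ideal{m}$, every Gorenstein AC-injective module is
injective, but some Ding injective module is not. In particular
$\Sti(R)=0$ and $\Stmod(R)\neq0$.
\end{proposition}

\begin{proof}
Matrices over $R$ can be diagonalized, so a finitely presented module
is a direct sum of modules $R/aR$. If $a$ is a nonzero nonunit, its
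annihilator is the image of $\{x\mid v(x)>2-v(a)\}$, which is not
finitely generated. So every module of type $FP_{\infty}$ is free, and
every module is absolutely clean. This proves the first statement.

The $V$-module $\ideal{m}$ is flat and $\ideal{m}^{2}=\ideal{m}$. Hence
$t^{2}$ kills $\ideal{m}\otimes_{V}N$ for every $R$-module $N$, and the
modules $N$ for which
\[
\cdots\xrightarrow{t}\ideal{m}\otimes_{V}N\xrightarrow{t}
\ideal{m}\otimes_{V}N\xrightarrow{t}\cdots
\]
is exact form a thick class closed under direct limits. By flatness,
this class contains $N$ if every element of $N$ killed by $t$ lies in
$tN$. The annihilator of $t$ in $R$ is contained in $tR$, so this
condition holds for projective modules and for absolutely pure modules.
But the class does not contain $R/tR$, because
$\ideal{m}\neq t\ideal{m}$. By Theorem~\ref{thm-inj},
$R/tR\notin\W_{\AP}$.
\end{proof}

\section{Gorenstein injective modules that are not Ding injective}\label{sec-counter}

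Our aim in this section is to show that the bound in
Theorem~\ref{thm-small} is sharp. We derive the examples from the
following theorem, whose proof occupies the next section. Write
$k=\mathbb{F}_{2}$; unadorned tensor products are over $k$. Recall that
every module over a Boolean ring is flat, and that every finitely
presented one is projective.

\begin{theorem}\label{thm-vanishing}
There are Boolean rings $B\subseteq B'$ of cardinality
$\aleph_{\omega}$ such that $\Ext^{n}_{B}(B',B)=0$ for all $n\geq0$.
\end{theorem}

Fix such rings, and let $J$ be an injective coresolution of the
$B$-module $B$, placed in degrees $\leq0$.

\begin{corollary}\label{cor-vanishing}
For every complex $Y$ of $B'$-modules, $\homcomplex_{B}(Y,J)$ is exact.
Moreover $\Ext^{*}_{B}(E,B)=0$ for every injective $B$-module $E$.
\end{corollary}

\begin{proof}
The complex $\Hom_{B}(B',J)$ is an exact complex of injective
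$B'$-modules that vanishes in positive degrees, so it is contractible.
Hence so is
\[
\homcomplex_{B}(Y,J)\cong\homcomplex_{B'}(Y,\Hom_{B}(B',J)).
\]
Since $B'/B$ is flat, $E\to B'\otimes_{B}E$ is a monomorphism. So $E$
is a summand of a $B'$-module.
\end{proof}

Thus injectives do not generate the derived category of $B$, in the
sense of Rickard~\cite{rickard}, although every $B$-module is
absolutely pure. The complex $J$ is $\Inj$-acyclic and not
$\AP$-acyclic. It is not exact, however, and we repair this by adding
a second tensor factor to the ring.

\begin{lemma}\label{lem-transfer}
Let $\Lambda$ be a $k$-algebra, $P$ an exact complex of projective
right $\Lambda$-modules, and $R=B\otimes\Lambda$. Then
$X=\homcomplex_{k}(P,J)$ is an exact $\Inj$-acyclic complex of
injective $R$-modules, and for every $R$-module $N$ we have
\begin{equation}\label{eq-adjoint}
\Hom_{R}(N,X)\cong\homcomplex_{B}(P\otimes_{\Lambda}N,J).
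\end{equation}
\end{lemma}

\begin{proof}
The isomorphism is adjointness. In each degree the right side is an
exact functor of $N$, so $X$ is a complex of injectives. The functor
$\homcomplex_{B}(-,J)$ preserves exact complexes, because $J$ is a
complex of injectives vanishing in positive degrees. Taking $N=R$, we
see that $X$ is exact.

Now let $N$ be injective. The map $N\to B'\otimes_{B}N$ is a
monomorphism of $R$-modules, so it splits. Hence
$P\otimes_{\Lambda}N$ is a summand, as a complex of $B$-modules, of a
complex of $B'$-modules. By Corollary~\ref{cor-vanishing},
$\Hom_{R}(N,X)$ is exact.
\end{proof}

For $\Lambda$ we first take the three-dimensional algebra used for the
examples in~\cite{bgh}.

\begin{theorem}\label{thm-counter}
The ring $R=B[x,y]/(x^{2},xy,y^{2})$ is commutative and coherent, and
has cardinality $\aleph_{\omega}$. Every Ding injective $R$-module is
injective, but there is a Gorenstein injective $R$-module that is not
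injective. Moreover
\[
\Sti(R)=\Stp(R)=0,\qquad\Stmod(R)\neq0.
\]
\end{theorem}

\begin{proof}
We have $R=B\otimes\Lambda$ with $\Lambda=k[x,y]/(x^{2},xy,y^{2})$. An
$R$-linear map $R^{m}\to R$ is a map of finitely generated free
$B$-modules, so its kernel is finitely generated. Thus $R$ is coherent.
We regard $B$-modules as $R$-modules on which $x$ and $y$ act as $0$.

Let $P_{n}$ be the free $\Lambda$-module on $g_{1},g_{2},\dotsc$ for
every $n$, with $dg_{2i-1}=xg_{i}$ and $dg_{2i}=yg_{i}$. Both the
kernel and the image of $d$ equal $(x,y)P$, so $P$ is exact. Let $X$ be
as in Lemma~\ref{lem-transfer}. The complex $P\otimes_{\Lambda}B$ has
zero differential, so it has $S^{0}B$ as a summand.
By~\eqref{eq-adjoint}, $J$ is a summand of $\Hom_{R}(B,X)$. Hence
$\Ext^{1}_{R}(B,Z_{1}X)\neq0$ by~\eqref{eq-ext}. So the Gorenstein
injective module $Z_{1}X$ is not injective, and $B\notin\W_{\Inj}$.

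Next put $D=\Hom_{k}(\Lambda,k)$. The $R$-module
$B\otimes D\cong\Hom_{B}(R,B)$ is absolutely pure. Indeed, a finitely
presented $R$-module $N$ is projective over $B$, so
\[
\Ext^{1}_{R}(N,\Hom_{B}(R,B))\cong\Ext^{1}_{B}(N,B)=0.
\]
The injective envelope of $\Lambda$ gives an exact sequence
$0\to\Lambda\to D^{2}\to k^{3}\to0$, as
in~\cite[Proposition~4.8]{bgh}. Tensoring with $B$, we get
\[
0\to R\to(B\otimes D)^{2}\to B^{3}\to0.
\]
Suppose a thick class is closed under direct limits and contains $R$
and $\AP$. Then it contains $B$. It therefore contains all $B$-modules,
since these are flat, and so all $R$-modules, since each is an
extension of two $B$-modules.

In particular $\W_{\AP}=\W_{\AC}=\rmod$. So Ding injective modules are
injective and $\Sti(R)=0$. Finally, let $C$ be an exact complex of
projectives that stays exact when tensored with any absolutely clean
module. The last paragraph shows that $N\otimes_{R}C$ is exact for all
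$N$, so $C$ is contractible by~\cite[Theorem~A.1]{bgh}. The homotopy
category of such complexes is $\Stp(R)$~\cite[Theorems~6.7, 6.8
and~8.8]{bgh}, so it is zero too.
\end{proof}

A module that is both Ding injective and absolutely pure is injective.
Even this consequence fails for Gorenstein injective modules. We use an
exact complex due to Canonaco; see~\cite{positselski}.

\begin{theorem}\label{thm-counter-pure}
Let $\Lambda=k\langle x_{0},x_{1},\dotsc\rangle/(x_{i+1}x_{i}\mid
i\geq0)$. Over $R=B\otimes\Lambda$ there is a module that is Gorenstein
injective and absolutely pure, but not injective.
\end{theorem}

\begin{proof}
Let $P$ be the complex of right $\Lambda$-modules
\[
0\to\Lambda\xrightarrow{x_{0}}\Lambda\xrightarrow{x_{1}}\Lambda
\xrightarrow{x_{2}}\cdots
\]
in degrees $0,-1,-2,\dotsc$, where the maps are left multiplications.
The monomial basis of $\Lambda$ shows that $P$ is exact. With $X$ as in
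Lemma~\ref{lem-transfer}, the module $G=Z_{0}X$ is Gorenstein
injective, and
\[
\Ext^{1}_{R}(N,G)\cong H_{-1}\homcomplex_{B}(P\otimes_{\Lambda}N,J).
\]

A finitely presented $N$ has the form $B\otimes_{F}N_{0}$, where $F$ is
a finite subring of $B$ and $N_{0}$ is an $F\otimes\Lambda$-module. As
$F$ is semisimple, $S^{0}B\to J$ is a chain homotopy equivalence over
$F$. So $\homcomplex_{B}(P\otimes_{\Lambda}N,J)$ is chain homotopy
equivalent to $\homcomplex_{F}(P\otimes_{\Lambda}N_{0},S^{0}B)$, which
vanishes in negative degrees. Thus $G$ is absolutely pure.

Now take $N=B'/B$, with each $x_{i}$ acting as $0$. Then $S^{0}N$ is a
summand of $P\otimes_{\Lambda}N$, so $\Ext^{1}_{B}(B'/B,B)$ is a
summand of $\Ext^{1}_{R}(N,G)$. By Theorem~\ref{thm-vanishing} this
summand is isomorphic to $B$. So $G$ is not injective.
\end{proof}

\section{Proof of the vanishing theorem}\label{sec-vanishing}

The extension in Theorem~\ref{thm-vanishing} will be a tensor product
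of extensions of cardinalities $\aleph_{0},\aleph_{1},\dotsc$. Each
factor raises by one the first degree in which $\Ext$ can be nonzero.
We never compute that first $\Ext$ group. We only use that it is a
functor of the coefficients, and that each of its elements involves
fewer coefficients than the next factor has generators.

Let $\lambda$ be an infinite regular cardinal. Let $D$ be the subring
of $k^{\lambda}$ generated by the characteristic functions $e_{\alpha}$
of the points $\alpha<\lambda$. Let $y\in k^{\lambda}$ be the
characteristic function of the even ordinals, and let $D'$ be the
subring generated by $D$ and $y$. Put
\[
A_{\lambda}=\bigotimes_{i<\lambda}D\ \subseteq\
A'_{\lambda}=\bigotimes_{i<\lambda}D'.
\]
These are Boolean rings of cardinality $\lambda$. We write
$e_{i,\alpha}$ and $y_{i}$ for the copies of $e_{\alpha}$ and $y$ in
the $i$th factor.

If $\Phi$ is an additive functor from $k$-vector spaces to $k$-vector
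spaces, then $\Phi(A_{\lambda})$ is an $A_{\lambda}$-module: the action
of $a$ is obtained by applying $\Phi$ to multiplication by $a$.

\begin{lemma}[Symmetry Lemma]\label{lem-symmetry}
If $\Phi$ preserves $\lambda$-directed colimits, then
\[
\Hom_{A_{\lambda}}(A'_{\lambda},\Phi(A_{\lambda}))=0.
\]
\end{lemma}

\begin{proof}
Write $A=A_{\lambda}$ and $A'=A'_{\lambda}$. For $Z\subseteq\lambda$
with $|Z|<\lambda$, let $A(Z)$ be the subring generated by the
$e_{i,\alpha}$ with $i,\alpha\in Z$. Say that $u\in\Phi(A)$ is
supported on $Z$ if it lies in the image of $\Phi(A(Z))$. Since $A$ is
the $\lambda$-directed union of the $A(Z)$, every element of $\Phi(A)$
is supported on some $Z$. For a ring endomorphism $\sigma$ of $A$,
functoriality gives
\[
\Phi(\sigma)(au)=\sigma(a)\,\Phi(\sigma)(u).
\]
It also gives $\Phi(\sigma)(u)=u$ whenever $u$ is supported on $Z$ and
$\sigma$ is the identity on $A(Z)$.

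Let $f\colon A'\to\Phi(A)$ be $A$-linear, let $b\in A'$, and let
$u=f(b)$ be supported on $Z$. Choose $i\notin Z$, and let $w=f(y_{i}b)$
be supported on $Z'$. Choose an even $\alpha$ and an odd $\beta$, both
outside $Z'$. Since $e_{i,\alpha}y_{i}=e_{i,\alpha}$ and
$e_{i,\beta}y_{i}=0$, we have
\[
e_{i,\alpha}w=e_{i,\alpha}u,\qquad e_{i,\beta}w=0.
\]
Interchanging the points $\alpha$ and $\beta$ in the $i$th factor is an
automorphism of $A$ that is the identity on $A(Z')$. Applying it to the
second equation gives $e_{i,\alpha}w=0$. Hence $e_{i,\alpha}u=0$.

Now let $\rho$ be the endomorphism of $A$ that evaluates the $i$th
factor at the point $\alpha$ and fixes the other factors. It is the
identity on $A(Z)$, and $\rho(e_{i,\alpha})=1$. So
$u=\Phi(\rho)(e_{i,\alpha}u)=0$.
\end{proof}

To combine the factors we use a standard spectral sequence. Let $S$ and
$T$ be commutative $k$-algebras, with modules $S'$ and $T'$
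respectively, and let $M$ be an $S\otimes T$-module. The tensor product
of free resolutions of $S'$ and $T'$ is a free resolution of
$S'\otimes T'$. Mapping it to $M$ gives a first quadrant double
complex, and so a spectral sequence
\begin{equation}\label{eq-ss}
E_{2}^{p,q}=\Ext^{p}_{T}(T',\Ext^{q}_{S}(S',M))\ \Longrightarrow\
\Ext^{p+q}_{S\otimes T}(S'\otimes T',M).
\end{equation}
Put $B_{n}=\bigotimes_{m<n}A_{\aleph_{m}}$ and
$B'_{n}=\bigotimes_{m<n}A'_{\aleph_{m}}$, so that $B_{0}=B'_{0}=k$.

\begin{lemma}\label{lem-connectivity}
For every vector space $V$ and every $j<n$, we have
\[
\Ext^{j}_{B_{n}}(B'_{n},B_{n}\otimes V)=0.
\]
\end{lemma}

\begin{proof}
There is nothing to prove for $n=0$. Assume the statement for $n$, and
write $A=A_{\aleph_{n}}$ and $A'=A'_{\aleph_{n}}$. Apply~\eqref{eq-ss}
to $B_{n+1}=B_{n}\otimes A$, with $M=B_{n}\otimes A\otimes V$. The
terms with $q<n$ vanish by induction. The only other term of total
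degree at most $n$ is
\[
E_{2}^{0,n}=\Hom_{A}(A',\Phi(A)),\quad\text{where}\quad
\Phi(U)=\Ext^{n}_{B_{n}}(B'_{n},B_{n}\otimes U\otimes V).
\]
The rings $B_{n}$ and $B'_{n}$ have cardinality less than $\aleph_{n}$,
so $B'_{n}$ has a resolution by free $B_{n}$-modules of rank less than
$\aleph_{n}$. Hence $\Phi$ preserves $\aleph_{n}$-directed colimits,
and $E_{2}^{0,n}=0$ by Lemma~\ref{lem-symmetry}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-vanishing}]
Let $B=\bigotimes_{m<\omega}A_{\aleph_{m}}$ and
$B'=\bigotimes_{m<\omega}A'_{\aleph_{m}}$. Given $n$, write
$B=B_{n}\otimes T$ and $B'=B'_{n}\otimes T'$, where $T$ and $T'$ are
the tensor products of the remaining factors. In~\eqref{eq-ss} with
$M=B$, all terms with $q<n$ vanish by Lemma~\ref{lem-connectivity}. So
$\Ext^{j}_{B}(B',B)=0$ for $j<n$, and $n$ was arbitrary.
\end{proof}

\section{The projective stable module category}\label{sec-proj}

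We return to an arbitrary ring $R$, and to the second question
of~\cite{bgh}. A complex of projectives $P$ is \textbf{AC-acyclic} if
$I\otimes_{R}P$ is exact for all absolutely clean right modules $I$.
The cycle modules of exact AC-acyclic complexes of projectives are the
\textbf{Gorenstein AC-projective} modules. Let $\W$ be the class of all
$M$ such that $\Ext^{1}(G,M)=0$ for every Gorenstein AC-projective $G$.
By~\cite[Section~8]{bgh}, $\W$ is the class of trivial objects in an
abelian model structure with homotopy category $\Stp(R)$. It is thick,
is closed under products, and contains the level and the injective
modules. The following theorem answers the question posed
after~\cite[Proposition~8.9]{bgh}.

\begin{theorem}\label{thm-proj}
For any ring $R$, the class $\W$ is the smallest thick class that is
closed under products and contains the level and the injective modules.
\end{theorem}

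Let $\T$ be the smallest such class, so that $\T\subseteq\W$. Let $A$
be the direct sum of $R$ and one copy of each absolutely clean right
module of cardinality at most $|R|+\aleph_{0}$. Every absolutely clean
right module is a direct limit of these, so a complex of projectives
$P$ is exact and AC-acyclic if and only if $A\otimes_{R}P$ is exact.
The character module $A^{+}=\Hom_{\Z}(A,\mathbb{Q}/\Z)$ lies in $\T$,
because $R^{+}$ is injective and the character module of an absolutely
clean module is level~\cite[Theorem~2.12]{bgh}. Fix an infinite
cardinal $\kappa\geq|A|$, and call a complex \textbf{small} if its
entries have cardinality at most $\kappa$.

\begin{definition}
A \textbf{refinement} of a $\T$-complex $X$ is an epimorphism $X'\to X$
with $\T$-trivial kernel. A chain map $Y\to X$ is \textbf{persistent}
if it lifts through every refinement of $X$.
\end{definition}

The source of a refinement is again a $\T$-complex, and a composite of
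refinements is a refinement. The fiber product of any set of
refinements of $X$ is a refinement, since its kernel is the product of
their kernels.

\begin{lemma}\label{lem-refine}
Let $X$ be a $\T$-complex.
\begin{enumerate}
\item There is a projectively null refinement $X'\to X$ that induces
the zero map on $H_{*}(A\otimes_{R}-)$.
\item There is a refinement $X^{\sharp}\to X$ such that every composite
$Y\to X^{\sharp}\to X$ with $Y$ small is persistent.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(1), use Lemma~\ref{lem-spheres} to factor each chain map
$X\to S^{n}(A^{+})$, for $n\in\Z$, through a $\T$-trivial complex. Let
$E$ be the product of these complexes, and let $X^{1}$ be the
desuspension of the cone of $X\to E$. Then $X^{1}\to X$ is a refinement
whose composite with each $X\to S^{n}(A^{+})$ is null homotopic. The
group of homotopy classes of maps $X\to S^{n}(A^{+})$ is naturally
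$H_{n}(A\otimes_{R}X)^{+}$, so $X^{1}\to X$ is zero on
$H_{*}(A\otimes_{R}-)$. Now refine $X^{1}$ by Lemma~\ref{lem-null}.

For~(2), the maps from small complexes to $X$ that are not persistent
form a set, up to isomorphism. For each of them choose a refinement
through which it does not lift, and let $X^{\sharp}$ be the fiber
product of these refinements.
\end{proof}

\begin{proposition}\label{prop-persistent}
Every persistent map from a small complex to a $\T$-complex factors
through an exact AC-acyclic complex of projectives.
\end{proposition}

\begin{proof}
Let $f\colon Y\to X$ be such a map. We first factor it as
$Y\to Y^{1}\to X$, where $Y^{1}$ is small, $Y^{1}\to X$ is persistent,
and $Y\to Y^{1}$ is projectively null and zero on
$H_{*}(A\otimes_{R}-)$.

Apply Lemma~\ref{lem-refine}(1) to $X^{\sharp}$, and lift $f$ through
the resulting refinement of $X$. This gives a lift
$g\colon Y\to X^{\sharp}$ of $f$ that is projectively null and zero on
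$H_{*}(A\otimes_{R}-)$. Each $g_{n}$ factors through a free module, and
hence through one of rank at most $\kappa$. The complex $X^{\sharp}$ is
the directed union of its small subcomplexes, so each of the at most
$\kappa$ elements of $H_{*}(A\otimes_{R}Y)$ already vanishes over some
small subcomplex containing $g(Y)$. Let $Y^{1}\subseteq X^{\sharp}$ be
a small subcomplex containing these subcomplexes and the images of the
free modules. Then $Y\to Y^{1}$ has the required properties, and
$Y^{1}\to X$ is persistent by the choice of $X^{\sharp}$.

Repeating this step gives a sequence $Y\to Y^{1}\to Y^{2}\to\cdots$ of
complexes over $X$. Let $F$ be its direct limit. Then $f$ factors
through $F$, and $A\otimes_{R}F$ is exact. Each $F_{n}$ is the direct
limit of a sequence of free modules, so it is flat and has projective
dimension at most $1$. Lemma~\ref{lem-null} provides an epimorphism
$P\to F$ with contractible kernel, where $P$ is a complex of
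projectives. As $F$ is degreewise flat, the kernel of
$A\otimes_{R}P\to A\otimes_{R}F$ is contractible too, and so
$A\otimes_{R}P$ is exact. Finally $Y\to F$ is projectively null, so it
lifts to $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-proj}]
Let $M\in\W$. We claim that there is an epimorphism $M'\to M$ with
kernel in $\T$ that induces the zero map on $\Tor_{i}(N,-)$, for all
right modules $N$ and all $i>0$.

Write $C(X)=X_{0}/B_{0}X$, so that $C(X)\cong Z_{-1}X$ for exact $X$.
Choose a $\T$-complex $X$ with $C(X)=M$, and put $M'=C(X^{\sharp})$.
Then $M'\to M$ is onto and its kernel lies in $\T$. Let $Y$ be a small
subcomplex of $X^{\sharp}$. By Proposition~\ref{prop-persistent},
$C(Y)\to M$ factors through $C(P)$ for some exact AC-acyclic complex of
projectives $P$. We have an exact sequence
\[
0\to C(P)\to P_{-1}\to Z_{-2}P\to0
\]
and $\Ext^{1}(Z_{-2}P,M)=0$, so $C(Y)\to M$ factors through the
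projective module $P_{-1}$. Since $M'$ is the direct limit of the
$C(Y)$, and $\Tor$ commutes with direct limits, the claim follows.

The module $M'$ lies in $\W$ again. So we get a tower of epimorphisms
\[
M=M_{0}\leftarrow M_{1}\leftarrow M_{2}\leftarrow\cdots,
\]
each as in the claim. Its inverse limit $L$ fits in an exact sequence
\[
0\to L\to\prod_{n}M_{n}\xrightarrow{1-s}\prod_{n}M_{n}\to0,
\]
where $s$ is given by the maps of the tower. If $N$ has type
$FP_{\infty}$, then $\Tor_{i}(N,-)$ commutes with products, so $1-s$
induces the identity on $\Tor_{i}(N,-)$ for $i>0$. Hence
$\Tor_{1}(N,L)=0$. Thus $L$ is level, and $L\in\T$.

The kernels $K_{n}$ of the maps $M_{n}\to M$ lie in $\T$ and also form
a tower of epimorphisms. The corresponding exact sequence for this
tower shows that $\varprojlim K_{n}\in\T$. This module is the kernel of
the epimorphism $L\to M$, so $M\in\T$.
\end{proof}

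The kernel of a product-preserving exact functor is thick and closed
under products, so we obtain the universal property.

\begin{corollary}\label{cor-proj}
For any ring $R$, the functor $\rmod\to\Stp(R)$ is initial among exact
functors that preserve products and kill level and injective modules.
If $R$ is right coherent and $|R|<\aleph_{\omega}$, it is initial among
exact functors that preserve products and kill projective and injective
modules.
\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{thm-proj}
and~\cite[Proposition~8.9]{bgh}. Under the hypotheses of the second,
level modules are flat~\cite[Corollary~2.11]{bgh}, and so have finite
projective dimension.
\end{proof}

\end{document}
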